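\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Strichartz estimates and scattering for 2D Schr\"odinger equations
with moving potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$iu_t+\Delta u=V(t,x)u\quad\text{for $(t,x)\in\R\times\R^2$,}$$
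where a nonnegative short range potential is carried along an arbitrary
path of H\"older class $1/2$. We prove time-global Strichartz estimates
and asymptotic completeness if the potential is weak, or if it has a
fixed profile of any size and moves slowly. Results of this type were
obtained by Beceanu \cite{Be} and Beceanu--Soffer \cite{BS1} in three
dimensions by means of the endpoint Strichartz estimate. In the plane,
free solutions need not even be locally square integrable along the
path, and we determine exactly for which of these paths they are. The
proof rests on a quantitative form of the fact that a moving point
source must radiate.
\end{abstract}

\section{Introduction}
This paper is concerned with the large time behavior of solutions to
\begin{equation}\label{eq:S}
\left\{\begin{aligned}
&iu_t+\Delta u=V(t,x)u\quad\text{for $(t,x)\in\R\times\R^2$},\\
&u(0)=f\in L^2(\R^2),
\end{aligned}\right.
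\end{equation}
where $V(t,\cdot)$ is a bounded real potential localized around a moving
point $\gamma(t)$. The model case is $V(t,x)=W(x-\gamma(t))$. Solutions
of \eqref{eq:S} conserve the $L^2$-norm, but not the energy.

In dimension $n\ge3$, weak potentials are covered by Kato's theory of
smooth perturbations \cite{Ka2}. Rodnianski and Schlag \cite{RS} proved
dispersive estimates for small time-dependent potentials in $\R^3$, and
the endpoint Strichartz estimate of Keel and Tao \cite{KT} handles every
potential that is small in $L^\infty_tL^{n/2}_x$, wherever it is
located. Beceanu \cite{Be} proved global Strichartz estimates in $\R^3$
for a large potential without bound states or resonances that moves
slowly. Beceanu and Soffer treated rough paths and bound states in
\cite{BS1}, and Brownian paths in \cite{BS2}.

Much less is known for $n=2$. For a static potential with a regular
threshold, Schlag \cite{Sch} proved the dispersive estimate, and
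Mizumachi \cite{Mi} obtained time-global smoothing estimates of Kato
type, which serve as a substitute for the endpoint Strichartz estimate.
They allow small perturbations that stay near a fixed point. Potentials
with some integrability in time were treated by
D'Ancona--Pierfelice--Visciglia \cite{DPV}. We know of no global
Strichartz estimate in the plane for a potential that neither decays in
time nor stays close to a uniform motion.

There is a definite obstruction. Montgomery-Smith \cite{MS} showed that
\begin{equation}\label{eq:trace}
\int_\R|(e^{it\Delta}f)(\gamma(t))|^2dt\le C\|f\|_{L^2}^2
\end{equation}
fails along Brownian paths. A second proof, due to Carbery and Hofmann
and reproduced in \cite{MS}, uses paths of H\"older class $1/2$ with
$|\pd_t|^{1/2}\gamma\notin BMO$. The failure persists for smooth and
arbitrarily slow paths (Remark \ref{rem:ex}). The operator that one
inverts in \cite{Be,BS1,Ka2} is then unbounded, however weak the
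potential may be.

We show that a nonnegative potential restores the missing estimate. If
it is weak, or slow with a fixed profile, then along every path of
H\"older class $1/2$ the solutions of \eqref{eq:S} satisfy
\begin{equation}\label{eq:smooth}
\int_\R\int_{\R^2}V|u|^2dxdt\le C\|f\|_{L^2}^2,
\end{equation}
although free solutions in general do not. We deduce the Strichartz
estimates and asymptotic completeness. We also prove that in this class
of paths, \eqref{eq:trace} is equivalent to $|\pd_t|^{1/2}\gamma\in BMO$.

Let us explain the strategy. Put
\begin{equation}\label{eq:GR}
GF(t)=i\int_{-\infty}^te^{i(t-s)\Delta}F(s)ds,\qquad
\cR F=\int_\R e^{-is\Delta}F(s)ds.
\end{equation}
Thus $\cR F$ is the wave radiated by the source $F$. If $F=Vu$, it is
bounded by conservation of mass, and \eqref{eq:smooth} reduces to a
lower bound for $\Re\la GF,F\ra$. Harrop-Griffiths, Killip and Vi\c{s}an
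\cite{HKV} used the sign of this form for a nonlinearity concentrated at
a fixed point of the line. In our problem the form has no sign, and each
dyadic time scale on which $\gamma$ oscillates contributes an error of
the same order. The main point is that the sum of these errors is
controlled by $\|\cR F\|_{L^2}^2$. To see this, we use square functions
as in the $T(1)$ theory \cite{ChJ,DJ}, and a compactness argument which
plays the role of the reduction to reflectionless measures in
Nazarov--Tolsa--Volberg \cite{NTV}. What remains is to show that a unit
point source which emits no radiation is at rest. We prove this by
passing to complex frequencies.

The paper is organized as follows. Section 2 contains the main results
and the estimates on which they depend. In Section 3 we derive the
theorems from these estimates. Section 4 proves the estimates, assuming
the statement on nonradiating paths, which is established in Section 5.

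We close the introduction with some notation. We write $\|\cdot\|$ and
$\la\cdot,\cdot\ra$ for the norm and the Hermitian inner product of
$L^2$ in all the variables present, $\hat f$ for the unitary Fourier
transform, and $\la x\ra=(1+|x|^2)^{1/2}$. By $\mathcal S_0$ we denote
the Schwartz functions on $\R^2$ all of whose moments vanish. Those with
$\hat f\in C_0^\infty(\R^2\setminus\{0\})$ are dense in $\mathcal S_0$
for the Schwartz topology. For a path $\gamma$, a function $w$ on $\R$
and $r>0$, we set
$$\gamma_{t,r}(s)=\frac{\gamma(t+rs)-\gamma(t)}{\sqrt r},\qquad
w_r(t)=\frac1r\int_t^{t+r}w(s)ds.$$

\section{Main results and preliminaries}
Let $L>0$ and $\sigma>2$. Throughout the paper, $\gamma:\R\to\R^2$
satisfies
\begin{itemize}
\item[(H1)] $|\gamma(t)-\gamma(s)|\le L|t-s|^{1/2}$ for all $t,s\in\R$.
\end{itemize}
The constant $L$ need not be small. The potential is measurable and
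satisfies one of the following.
\begin{itemize}
\item[(H2)] $0\le V(t,x)\le\eps\la x-\gamma(t)\ra^{-\sigma}$.
\item[(H3)] $V(t,x)=W(x-\gamma(t))$, where $W\ge0$ and
$\la x\ra^\sigma W\in L^\infty$, and $|\gamma(t)-\gamma(s)|\le\eps$
whenever $|t-s|\le1$.
\end{itemize}
Let $u(t)=U(t)f$ be the solution of \eqref{eq:S}. The operators $U(t)$
are unitary.

\begin{theorem}\label{thm1}
Assume (H1), and either (H2) with $\eps\le\eps_0(L,\sigma)$ or (H3) with
$\eps\le\eps_0(L,\sigma,W)$, where $\eps_0>0$ is sufficiently small.
Then the following hold, with constants that do not depend on the
particular path.
\begin{itemize}
\item[(a)] The estimate \eqref{eq:smooth} holds for every
$f\in L^2(\R^2)$.
\item[(b)] If $2<p\le\infty$ and $1/p+1/q=1/2$, then
$\|u\|_{L^p_t(\R;L^q_x)}\le C_p\|f\|$.
\item[(c)] The wave operators $\lim_{t\to\pm\infty}U(t)^*e^{it\Delta}$
exist as strong limits and are unitary. In particular, for every $f$
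there are $f_\pm\in L^2$ with
$$\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}f_\pm\|=0.$$
\end{itemize}
\end{theorem}

\begin{remark}
The sign condition cannot simply be dropped, since every nontrivial
$W\le0$ has a bound state in the plane \cite{Si}. By Galilean invariance
a uniform drift may be added to $\gamma$. Under (H2) it suffices that
$|\gamma(t)-\gamma(s)|\lesssim\la t-s\ra^{1/2}$, because $\gamma$ may be
replaced by its linear interpolation at integer times. Inhomogeneous
Strichartz estimates follow from (b) by duality and the Christ--Kiselev
lemma \cite{ChK}. In contrast with \cite{Be}, we do not treat slow paths
that violate (H1) at large scales in every Galilean frame.
\end{remark}

Our second result concerns the free equation. Let
$\mathcal T(\gamma)\le\infty$ be the best constant in \eqref{eq:trace}
for Schwartz functions $f$, and let
$$\mathcal C(\gamma)=\sup_I\frac1{|I|}\int_I\int_I
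\frac{|\gamma(t)-\gamma(s)|^2}{|t-s|^2}\,dsdt,$$
where $I$ runs over bounded intervals.

\begin{theorem}\label{thm2}
Assume (H1). There is a $C$ depending only on $L$ such that
$$C^{-1}(1+\mathcal C(\gamma))\le1+\mathcal T(\gamma)
\le C(1+\mathcal C(\gamma)).$$
\end{theorem}

By Strichartz \cite{St}, $\mathcal C(\gamma)<\infty$ means that
$|\pd_t|^{1/2}\gamma\in BMO$. This is the condition that governs caloric
layer potentials (Lewis--Murray \cite{LM}, Hofmann \cite{Ho}), and its
sufficiency is in the spirit of that theory. Its necessity for small $L$
is the argument of Carbery and Hofmann in \cite{MS}, which uses the
positivity of $\sin\bigl(|\gamma(t)-\gamma(s)|^2/4|t-s|\bigr)$. That
positivity is lost when $L$ is large.

We now state the estimates behind both theorems. Fix $\delta\in(0,1)$
with $2+2\delta<\sigma$. For a function $F(t,x)$, put
$$w(t)=\int F(t,x)dx,\quad \nu(t)=\int|x-\gamma(t)|^\delta|F(t,x)|dx,
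\quad \mu=|w|+\nu.$$
We call $F$ a \emph{source} if it has compact support in $t$ and $F$ and
$\nu$ are square integrable. Then $w\in L^1\cap L^2$. The motion of the
source is measured by
\begin{equation}\label{eq:B}
B(w)=\int_1^\infty\int_\R|w_r(t)|^2
\frac{|\gamma(t+r)-\gamma(t)|^2}{r}\,\frac{dtdr}{r},
\end{equation}
which is finite because $\|w_r\|^2\le r^{-1}\|w\|_{L^1}^2$. In Lemmas
\ref{lem:rad} and \ref{lem:form} and Corollary \ref{cor}, the constants
depend only on $L$ and $\delta$.

\begin{lemma}\label{lem:rad}
Every source satisfies $B(w)\lesssim\|\cR F\|^2+\|\mu\|^2$.
\end{lemma}

Fix a nonnegative $\chi\in C_0^\infty(\{0<s'<s<1\})$ with integral $1$,
and let
$$\zeta(h)=\iint_{s-s'<h}\chi(s,s')dsds'.$$
Then $\zeta$ is smooth and nondecreasing, vanishes near $0$, and equals
$1$ for $h\ge1$. For $R\ge1$, the long time part of $\la GF,F\ra$ is
$$Q_R(F)=i\iint_{s<t}\zeta\Bigl(\frac{t-s}R\Bigr)
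\la e^{i(t-s)\Delta}F(s),F(t)\ra\,dsdt.$$

\begin{lemma}\label{lem:form}
Every source satisfies
$$\Re Q_1(F)\ge-C(B(w)+\|\mu\|^2),\qquad
|\Im Q_1(F)|\le C(B(w)+\|\mu\|^2).$$
\end{lemma}

\begin{corollary}\label{cor}
For every source and every $R\ge1$,
\begin{gather}
\|\cR F\|^2\lesssim B(w)+\|\mu\|^2+\|F\|^2,\label{eq:upper}\\
\Re Q_R(F)\ge-C\bigl(\|\cR F\|^2+\|w\|^2+R^{-\delta}\|\nu\|^2\bigr).
\label{eq:sector}
\end{gather}
\end{corollary}
\begin{proof}
Directly from the definitions,
\begin{equation}\label{eq:short}
\|\cR F\|^2=2\Im\la GF,F\ra,\qquad|\la GF,F\ra-Q_1(F)|\le\|F\|^2.
\end{equation}
So Lemma \ref{lem:form} gives \eqref{eq:upper}, and the two lemmas
together give \eqref{eq:sector} for $R=1$. For general $R$, apply this
case to the source $RF(Rt,\sqrt Rx)$ and the path $R^{-1/2}\gamma(Rt)$,
which again satisfies (H1).
\end{proof}

\begin{remark}\label{rem:ex}
Let $\gamma(t)=(a\sum_{k\ge0}2^{k/2}\sin(2^{-k}t),0)$ with $a>0$. This
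path is smooth, has speed at most $4a$, and satisfies (H1) with
$L\lesssim a$. For $r\ge1$, the mean of $|\gamma(t+r)-\gamma(t)|^2$ over
$t>0$ is $2a^2\sum_k2^k\sin^2(2^{-k-1}r)\gtrsim a^2r$. Hence
$B(\one_{[0,T]})/T\to\infty$ as $T\to\infty$. For
$F=\one_{[0,T]}(t)W(x-\gamma(t))$ with $W\not\equiv0$ as in (H3), Lemma
\ref{lem:rad} gives $\|\cR F\|^2/T\to\infty$. By duality,
\eqref{eq:smooth} is false with $e^{it\Delta}f$ in place of $u$, whereas
Theorem \ref{thm1} applies for small $a$.
\end{remark}

For large potentials we also need a retarded smoothing estimate for the
potential at rest. It is the analogue for $W\ge0$ of
\cite[Lemma 2.3]{Mi}.

\begin{lemma}\label{lem:static}
Let $W$ be as in (H3), $v=W^{1/2}$ and $A_0=vGv$. There is a $C$ such
that for all $T>0$ and all $\phi\in L^2_{t,x}$ vanishing for $t<0$,
$$\|\phi\|_{L^2(0,T;L^2_x)}\le C\|(1+A_0)\phi\|_{L^2(0,T;L^2_x)}.$$
\end{lemma}

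We postpone the proofs of Lemmas \ref{lem:rad}--\ref{lem:static} to
Section \ref{sec:4}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm1}]
By time reversal it suffices to consider $t\ge0$. Fix $T>0$ and put
$$F=\one_{[0,T]}Vu,\qquad M=\int_0^T\int V|u|^2dxdt<\infty.$$
Then $F$ is a source, and $u=e^{it\Delta}f-GF$ on $[0,T]$. In particular
$e^{-iT\Delta}u(T)=f-i\cR F$. Using conservation of mass, and then
pairing Duhamel's formula with $F$, we obtain
\begin{equation}\label{eq:basic}
\|\cR F\|\le2\|f\|,\qquad M\le2\|f\|^2-\Re\la GF,F\ra.
\end{equation}

Suppose first that (H2) holds. Since $\sigma>2+2\delta$, Schwarz's
inequality gives $\|F\|^2+\|\mu\|^2\lesssim\eps M$. By \eqref{eq:basic},
\eqref{eq:short} and \eqref{eq:sector} with $R=1$,
$$M\le C\|f\|^2+C\eps M.$$
This proves (a) for small $\eps$.

Next, suppose that (H3) holds. Let $v=W^{1/2}$ and
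$$\phi(t,x)=\one_{[0,T]}(t)v(x)u(t,x+\gamma(t)),\quad
\phi_0(t,x)=v(x)(e^{it\Delta}f)(x+\gamma(t)).$$
Then $\|\phi\|^2=M$, $\|F\|^2+\|\mu\|^2\lesssim M$, and
$\|\phi(t)\|+\|\phi_0(t)\|\lesssim\|f\|$ for each $t$. For $t\le T$ we
have
\begin{equation}\label{eq:volt}
\phi+A_\gamma\phi=\one_{t\ge0}\,\phi_0,\qquad
A_\gamma\phi(t)=i\int_{-\infty}^tk_\gamma(t,s)\phi(s)ds,
\end{equation}
where $k_\gamma(t,s)$ is the operator on $L^2(\R^2)$ with kernel
$$\frac{v(x)v(y)}{4\pi i(t-s)}
\exp\frac{i|x-y+\gamma(t)-\gamma(s)|^2}{4(t-s)}.$$
Its norm is at most $\|W\|_{L^\infty}$. Below, $o(1)$ denotes a quantity
that tends to $0$ as $\eps\to0$, uniformly in $f$, $T$ and $\gamma$,
when $L$, $W$ and the parameter $R$ are fixed.

Let $\nabla_h\phi(t)=\phi(t)-\phi(t-h)$. We claim that
\begin{equation}\label{eq:diff}
\sup_{0\le h\le1}\|\nabla_h\phi\|\le C\|f\|+o(1)M^{1/2}.
\end{equation}
We use the elementary inequality
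\begin{equation}\label{eq:elem}
\bigl|e^{i|a+b|^2/4}-e^{i|a|^2/4}\bigr|\lesssim|b|^\delta
\qquad(a,b\in\R^2,\ |a|\le L).
\end{equation}
If $|t-s|\ge2$, the vector $(\gamma(t)-\gamma(s))/|t-s|^{1/2}$ changes
by $O(|t-s|^{-1/2})$ when $t$ is replaced by $t-h$. Since
$\la x\ra^\delta v\in L^2$, estimating the Hilbert--Schmidt norm by
\eqref{eq:elem} gives
\begin{equation}\label{eq:kdiff}
\|k_\gamma(t,s)-k_\gamma(t-h,s)\|\lesssim\la t-s\ra^{-1-\delta/2}.
\end{equation}
The $TT^*$ kernel of the map $f\mapsto\nabla_h\phi_0$ is obtained by
applying $\nabla_h$ to $k_\gamma(t,s)$ in both variables. So Schur's
test yields $\|\nabla_h\phi_0\|\lesssim\|f\|$, and the same bound holds
for $\nabla_h(\one_{t\ge0}\phi_0)$. Moreover, for $\tau=t-s>0$ and
$d=|\gamma(t)-\gamma(s)|\le\eps(1+\tau)$,
$$\|k_\gamma(t,s)-k_0(t,s)\|\lesssim
\min\{1,\ \tau^{-1-\delta}(d+d^2)^\delta\}.$$
We use this bound for bounded $\tau$, and \eqref{eq:kdiff} for large
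$\tau$. Schur's test then shows that $\nabla_h(A_\gamma-A_0)$ has norm
$o(1)$ on $L^2_{t,x}$, uniformly in $h$. By \eqref{eq:volt},
$$(1+A_0)\nabla_h\phi=\nabla_h(\one_{t\ge0}\phi_0)
-\nabla_h(A_\gamma-A_0)\phi\quad\text{for $t\le T$}.$$
Now Lemma \ref{lem:static} gives \eqref{eq:diff}, since the interval
$[T,T+1]$ contributes only $O(\|f\|)$.

We turn to the short time part of the form, namely
$$\la GF,F\ra-Q_R(F)=i\int_\R\int_0^R(1-\zeta(h/R))
\la k_\gamma(t,t-h)\phi(t-h),\phi(t)\ra\,dhdt.$$
Replacing $k_\gamma$ by $k_0$ and $\phi(t-h)$ by $\phi(t)$ costs at most
$o(1)M+C_R\|f\|M^{1/2}$, by \eqref{eq:diff}. The real part of the
resulting expression is
$\iint m_R(|\xi|^2)|\widehat{v\phi}(t,\xi)|^2d\xi dt$, where
$$m_R(\lambda)=\int_0^R(1-\zeta(h/R))\sin(h\lambda)dh
=\frac1\lambda\int_0^1\zeta'(h)(1-\cos Rh\lambda)dh.$$
The last integral is a positive continuous function of $R\lambda>0$ and
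tends to $1$ at infinity. Hence $m_R\ge0$, and
$m_R(\lambda)\ge c/\lambda$ for $\lambda\ge1/R$. We also have
$|2\pi\widehat{v\phi}(t,\xi)-w(t)|\lesssim|\xi|^\delta\|\phi(t)\|$.
Keeping only the region $R^{-1/2}<|\xi|<R^{-1/4}$, we get
$$\iint m_R(|\xi|^2)|\widehat{v\phi}|^2d\xi dt
\ge c\log R\,\|w\|^2-CR^{-\delta/2}M.$$
Together with \eqref{eq:sector} and \eqref{eq:basic}, this gives
$$M+(c\log R-C)\|w\|^2\le C\|f\|^2+C_R\|f\|M^{1/2}
+(CR^{-\delta/2}+o(1))M,$$
where $c$ and $C$ do not depend on $R$. We choose first $R$ large and
then $\eps$ small, and obtain (a).

It remains to prove (b) and (c). In both cases we now know that
$\|F\|+\|\mu\|\lesssim\|f\|$, and so $B(w)\lesssim\|f\|^2$ by Lemma
\ref{lem:rad} and \eqref{eq:basic}. Let $0\le t_0<\dots<t_n\le T$,
$I_k=[t_{k-1},t_k]$ and $w^k=\one_{I_k}w$. If $[t,t+r]\subset I_k$, then
$w^k_r(t)=w_r(t)$. Otherwise $w^k_r(t)=0$ unless $[t,t+r]$ contains an
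endpoint $b$ of $I_k$. By Hardy's inequality, such $(t,r)$ contribute to
$B(w^k)$ at most
$$L^2\sum_{b\in\pd I_k}\int_0^\infty
\Bigl(\frac1r\int_{b-r}^{b+r}|w^k|\Bigr)^2dr\lesssim\|w^k\|^2.$$
Thus $\sum_kB(w^k)\lesssim B(w)+\|w\|^2$. Applying \eqref{eq:upper} to
each $\one_{I_k}F$, we find
\begin{equation}\label{eq:V2}
\sum_k\|e^{-it_k\Delta}u(t_k)-e^{-it_{k-1}\Delta}u(t_{k-1})\|^2
=\sum_k\|\cR(\one_{I_k}F)\|^2\lesssim\|f\|^2,
\end{equation}
uniformly in $T$ and in the partition.

We use the embedding $V^2\subset U^p$ for $2<p<\infty$
\cite[Proposition 2.5 and Corollary 2.6]{HHK}. It states that a right
continuous $L^2$-valued function which vanishes at $-\infty$ and has
$2$-variation at most $1$ is a sum $\sum c_ja_j$ with $\sum|c_j|\le C_p$,
where each $a_j$ is a step function $\sum_k\one_{J_k}(t)f_k$ with
disjoint intervals $J_k$ and $\sum_k\|f_k\|^p\le1$. The free Strichartz
estimate gives $\|e^{it\Delta}a_j(t)\|_{L^p_tL^q_x}\lesssim1$. By
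\eqref{eq:V2} this applies to $\one_{t\ge0}e^{-it\Delta}u(t)$, and (b)
follows.

By \eqref{eq:V2}, $e^{-it\Delta}U(t)$ converges strongly as
$t\to\infty$. If $\hat g\in C_0^\infty(\R^2\setminus\{0\})$, then
$e^{it\Delta}g$ decays rapidly in a region $|x|\le ct$, outside which
$V=O(t^{-\sigma})$. Hence $\|V(t)e^{it\Delta}g\|$ is integrable, and
$U(t)^*e^{it\Delta}$ converges strongly as well. The two limits are
mutually inverse isometries, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both $\mathcal T$ and $\mathcal C$ are unchanged when $\gamma$ is
replaced by $\gamma_{t,r}$. Take $\delta=1/2$ and an even nonnegative
$\varrho\in C_0^\infty(\R^2)$ with integral $1$. For $w\in L^2$ with
compact support, let $F=w(t)\varrho(x-\gamma(t))$. Then
$\|F\|+\|\mu\|\lesssim\|w\|$ and
\begin{equation}\label{eq:dual}
\la f,\cR F\ra=\int\overline{w(t)}\,
\bigl(e^{it\Delta}(\varrho*f)\bigr)(\gamma(t))\,dt.
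\end{equation}
The measure $r^{-2}|\gamma(t+r)-\gamma(t)|^2dtdr$ gives mass at most
$2\mathcal C(\gamma)|I|$ to $I\times(0,|I|)$. So Carleson's embedding
theorem yields $B(w)\lesssim\mathcal C(\gamma)\|w\|^2$. By
\eqref{eq:upper} and \eqref{eq:dual},
$$\int\bigl|\bigl(e^{it\Delta}(\varrho*f)\bigr)(\gamma(t))\bigr|^2dt
\lesssim(1+\mathcal C(\gamma))\|f\|^2.$$
By scaling, the same holds with $r^{-1}\varrho(x/\sqrt r)$ in place of
$\varrho$. Letting $r\to0$ gives
$\mathcal T(\gamma)\lesssim1+\mathcal C(\gamma)$.

Conversely, \eqref{eq:dual} implies
$\|\cR F\|^2\le\mathcal T(\gamma)\|w\|^2$. Lemma \ref{lem:rad} with
$w=\one_I$ gives
$$\iint_{t,s\in I,\ |t-s|>1}\frac{|\gamma(t)-\gamma(s)|^2}{|t-s|^2}dsdt
\le2B(\one_I)\lesssim(1+\mathcal T(\gamma))|I|.$$
By scaling we may replace $|t-s|>1$ by $|t-s|>r$, and then let $r\to0$.
\end{proof}

\section{Dispersive estimates along a path}\label{sec:4}
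Let $X$ be the set of paths that satisfy (H1) and vanish at $t=0$. It is
compact for locally uniform convergence and contains every
$\gamma_{t,r}$.

If $f\in\mathcal S_0$, then for all $n\ge1$ and $C_0>0$,
\begin{equation}\label{eq:decay}
|e^{it\Delta}f(x)|\le C\la t\ra^{-n}
\quad\text{for $|x|\le C_0\la t\ra^{1/2}$},
\end{equation}
where $C$ is bounded by a Schwartz seminorm of $f$. Indeed, for
$|t|\ge1$ we expand the exponential in
$$e^{it\Delta}f(x)=\frac{e^{i|x|^2/4t}}{4\pi it}
\int e^{i(|y|^2-2x\cdot y)/4t}f(y)dy.$$
Its Taylor polynomials contribute nothing, and the remainder of order
$2n$ is $O(|t|^{-n}\la y\ra^{4n})$.

The following proposition is proved in Section \ref{sec:5}.

\begin{proposition}\label{prop:rigid}
Let $\gamma\in X$. Suppose that
\begin{equation}\label{eq:nonrad}
\int_\R(e^{it\Delta}f)(\gamma(t))dt=0
\end{equation}
whenever $\hat f\in C_0^\infty(\R^2\setminus\{0\})$. Then
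$\gamma\equiv0$.
\end{proposition}

We first turn this into an inequality. Fix a real
$\psi\in C_0^\infty(0,\infty)$ which is positive on $[1,2]$. Let
$K(t,x)$ be the convolution kernel of $e^{it\Delta}\psi(-\Delta)$, so
that $K_r(t,x)=r^{-1}K(t/r,x/\sqrt r)$ is that of
$e^{it\Delta}\psi(-r\Delta)$. The function $K$ and its derivatives
satisfy \eqref{eq:decay}. For $\gamma\in X$, let
$\bar\gamma=\int_0^1\gamma$ and define
\begin{gather*}
D(\gamma)=|\gamma(1)|^2,\qquad
S(\gamma)=\int_0^1|\gamma(s)-\bar\gamma|^2ds,\\
N(\gamma)=\int_\R\int_0^\infty
\frac{|\gamma(b+a)-\gamma(b)|^2}{a^{3/2}(1+a+|b|)^2}\,dadb,\\
\theta(\gamma)=\int_{|x|<1}\Bigl|\int_\R K(-s,x-\gamma(s))ds\Bigr|^2dx,
\qquad\Theta(\gamma)=\sum_{j\in\Z}2^{-|j|}\theta(\gamma_{0,2^j}).
\end{gather*}
These functions are bounded and continuous on $X$. Note that
$$\theta(\gamma_{0,r})=\frac1r\int_{|x|<\sqrt r}
\Bigl|\int_\R K_r(-s,x-\gamma(s))ds\Bigr|^2dx.$$

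\begin{lemma}\label{lem:compact}
For every $\eta>0$ there is a $C_\eta$ such that
$S\le\eta N+C_\eta\Theta$ on $X$.
\end{lemma}
\begin{proof}
Otherwise there are $\gamma_n\in X$ with
$S(\gamma_n)>\eta N(\gamma_n)+n\Theta(\gamma_n)$. We may assume that
$\gamma_n\to\gamma$ in $X$, and then $\Theta(\gamma)=0$. As a function
of $\hat f$, the left side of \eqref{eq:nonrad} is a distribution $\ell$
on $\R^2\setminus\{0\}$. For $r=2^j$, the Fourier transform of the
compactly supported distribution $\psi(r|\xi|^2)\ell$ vanishes on a
disc, hence everywhere. Thus $\ell=0$, and $\gamma\equiv0$ by
Proposition \ref{prop:rigid}.

Put $\eps_n=S(\gamma_n)^{1/2}>0$ and
$g_n=(\gamma_n-\bar\gamma_n)/\eps_n$. Then $g_n$ has mean zero on
$[0,1]$, $S(g_n)=1$ and $N(g_n)\le1/\eta$. Since
$|g_n(s)|^2\le\int_0^1|g_n(s)-g_n(s')|^2ds'$, the sequence is bounded in
$L^2(\la s\ra^{-7/2}ds)$ and in $H^{1/4}_{loc}$. A subsequence converges
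in $L^2(\la s\ra^{-4}ds)$ and almost everywhere to some $g:\R\to\R^2$
with $S(g)=1$ and $N(g)<\infty$.

Since $\psi$ vanishes near $0$, we have $\int K_r(-s,y)ds=0$ for every
$y$. Therefore
$$\frac1{\eps_n}\int K_r(-s,x-\gamma_n(s))ds
=-\int\!\!\int_0^1\nabla K_r\bigl(-s,x-(1-a)\bar\gamma_n-a\gamma_n(s)\bigr)
\cdot g_n(s)\,dads.$$
By \eqref{eq:decay} we may pass to the limit. As
$\Theta(\gamma_n)/\eps_n^2\to0$, we obtain
$$\int\nabla K_r(-s,x)\cdot g(s)ds=0\qquad(r=2^j,\ |x|<\sqrt r).$$
Applying $\nabla\Delta^k$ at $x=0$ and using that $K_r$ is radial, we
get
$$\int g(s)\int_0^\infty\lambda^{k+1}\psi(r\lambda)e^{is\lambda}
d\lambda\,ds=0\qquad(k=0,1,2,\dots).$$
A compactly supported distribution whose moments all vanish is zero.
Hence $\hat g=0$ on $(-\infty,0)$, and also on $(0,\infty)$ because $g$
is real. So $g$ is a polynomial. It has degree at most one, since
$g\in L^2(\la s\ra^{-4}ds)$, and $N$ is infinite for a nonconstant
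affine function. Thus $g$ is constant, which contradicts $S(g)=1$.
\end{proof}

Next, we sum this inequality over positions and scales. Fix a path
$\gamma$ and $w\in L^1\cap L^2$. For a bounded continuous $A\ge0$ on
$X$, write
$$[A]=\int_1^\infty\int_\R A(\gamma_{t,r})|w_r(t)|^2\frac{dtdr}r<\infty.$$
In particular $[D]=B(w)$. Let $A_{b,a}$ be the function
$\beta\mapsto A(\beta_{b,a})$ on $X$, and let
$$w^\sharp_{t,r}(s)=\la s\ra^{-2}\bigl(w(t+rs)-w_r(t)\bigr).$$

\begin{lemma}\label{lem:square}
For $a>0$ and $b\in\R$,
\begin{equation}\label{eq:transfer}
[A_{b,a}]\le2[A]+C\bigl(1+|\log a|+\log(1+|b|)\bigr)\|w\|^2\sup A.
\end{equation}
Moreover,
\begin{equation}\label{eq:square}
\int_0^\infty\int_\R\|w^\sharp_{t,r}\|_{H^{-1/8}}^2\frac{dtdr}r
\lesssim\|w\|^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $\widehat{w_r}(\lambda)=e(r\lambda)\hat w(\lambda)$ with
$e(y)=(e^{iy}-1)/(iy)$. Here $|e(y)-1|\le|y|$ and
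$|e(y)|\le\min\{1,2/|y|\}$.

Put $\omega(t,r)=\one_{r>1}w_r(t)$. We have
$(\gamma_{t,r})_{b,a}=\gamma_{t+br,ar}$, and the map
$(t,r)\mapsto(t+br,ar)$ preserves $dtdr/r$. Hence
$$[A_{b,a}]\le2[A]+2\sup A\int_0^\infty\int_\R
|\omega(t,r)-\omega(t+br,ar)|^2\frac{dtdr}r.$$
By Plancherel's theorem, the last integral is at most
$$\|w\|^2\Bigl(|\log a|+\int_0^\infty|e(y)-e^{iby}e(ay)|^2
\frac{dy}y\Bigr).$$
Since
$|e(y)-e^{iby}e(ay)|\lesssim\min\{(1+a+|b|)y,\,1,\,(1+a^{-1})/y\}$, we
obtain \eqref{eq:transfer}. Likewise, \eqref{eq:square} follows from
Plancherel's theorem in $t$ and the bound
$$\|\la s\ra^{-2}(e^{iys}-e(y))\|_{H^{-1/8}_s}
\lesssim\min\{|y|,|y|^{-1/8}\}.\qedhere$$
\end{proof}

Since $N=\iint D_{b,a}\,a^{-1/2}(1+a+|b|)^{-2}dadb$, it follows from
\eqref{eq:transfer} that
\begin{equation}\label{eq:ND}
[N]\lesssim B(w)+\|w\|^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rad}]
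For $\beta\in X$, the means of $\beta$ over $[0,2^{-k}]$ and over
$[0,2^{-k-1}]$ differ by at most $(2^{1-k}S_{0,2^{-k}}(\beta))^{1/2}$.
Summing over $k$, and arguing in the same way at the endpoint $1$, we
get
$$D\lesssim\sum_{k\ge0}2^{-k/2}
\bigl(S_{0,2^{-k}}+S_{1-2^{-k},2^{-k}}\bigr).$$
So $B(w)\lesssim[S]+\|w\|^2$ by \eqref{eq:transfer}. Similarly
$[\Theta]\lesssim[\theta]+\|w\|^2$. By Lemma \ref{lem:compact} and
\eqref{eq:ND},
$$B(w)\le C\eta B(w)+C'_\eta([\theta]+\|w\|^2).$$
As $B(w)$ is finite, the first term can be absorbed for small $\eta$. It
remains to prove
\begin{equation}\label{eq:theta}
[\theta]\lesssim\|\cR F\|^2+\|\mu\|^2.
\end{equation}

Fix $x$ with $|x|<1$, and let
$$J(t,r)=\bigl(e^{it\Delta}\psi(-r\Delta)\cR F\bigr)(\gamma(t)+\sqrt r\,x).$$
By (H1) and \eqref{eq:decay}, the $TT^*$ kernel of the map
$g\mapsto(e^{it\Delta}\psi(-r\Delta)g)(\gamma(t)+\sqrt r\,x)$ is
$O(r^{-1}\la(t-s)/r\ra^{-2})$. This map is therefore bounded from
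$L^2_x$ to $L^2_t$, uniformly in $r$, and
\begin{equation}\label{eq:bessel}
\int_0^\infty\int_\R|J(t,r)|^2\frac{dtdr}r\lesssim
\int_0^\infty\|\one_{\operatorname{supp}\psi}(-r\Delta)\cR F\|^2
\frac{dr}r\lesssim\|\cR F\|^2.
\end{equation}
On the other hand,
$$J(t,r)=\iint K\bigl(-s,x-\gamma_{t,r}(s)-y/\sqrt r\bigr)
F(t+rs,\gamma(t+rs)+y)\,dyds.$$
For $|x'|\lesssim\la s\ra^{1/2}$ and all $y$, we have
$|K(s,x'-y)-K(s,x')|\lesssim\la s\ra^{-1-\delta/2}|y|^\delta$. This
follows from \eqref{eq:decay} if $|y|\le\la s\ra^{1/2}$, and from
$|K|\lesssim\la s\ra^{-1}$ otherwise. Consequently
\begin{align*}
J(t,r)={}&w_r(t)\int K(-s,x-\gamma_{t,r}(s))ds
+\int\la s\ra^2K(-s,x-\gamma_{t,r}(s))w^\sharp_{t,r}(s)ds\\
&+O\Bigl(r^{-\delta/2}\int\la s\ra^{-1-\delta/2}\nu(t+rs)ds\Bigr).
\end{align*}
We take norms in $L^2(\R\times(1,\infty),dtdr/r)$. The last term is
$O(\|\nu\|)$ by Minkowski's inequality. The function
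$k(s)=\la s\ra^2K(-s,x-\gamma_{t,r}(s))$ satisfies
$|k(s)|\lesssim\la s\ra^{-1}$ and
$|k(s+h)-k(s)|\lesssim|h|^{1/2}\la s\ra^{-1}$ for $|h|\le1$. Hence it is
uniformly bounded in $H^{1/8}$, and the second term is $O(\|w\|)$ by
\eqref{eq:square}. By \eqref{eq:bessel}, the first term is then
$O(\|\cR F\|+\|\mu\|)$. Squaring and integrating over $|x|<1$ gives
\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:form}]
We first replace $F$ by a point source. For $|a|\le L$, let
$k(x,y)=e^{i|a+x-y|^2/4}$. In addition to \eqref{eq:elem}, we have
$$|k(x,y)-k(x,0)-k(0,y)+k(0,0)|\lesssim|x|^\delta|y|^\delta.$$
Indeed, the left side is always $O(1)$, and it is $O(|x||y|)$ if
$\min\{|x|,|y|\}\le1$. We insert these bounds in the kernel of
$e^{i(t-s)\Delta}$, with $a=(\gamma(t)-\gamma(s))/\sqrt{t-s}$. The error
is at most
$C\iint\la t-s\ra^{-1-\delta/2}\mu(t)\mu(s)dsdt\lesssim\|\mu\|^2$. Thus
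$4\pi Q_1(F)=P_0+P_1+O(\|\mu\|^2)$, where
\begin{align*}
P_0&=\iint_{s<t}\frac{\zeta(t-s)}{t-s}\,w(s)\overline{w(t)}\,dsdt,\\
P_1&=\iint_{s<t}\frac{\zeta(t-s)}{t-s}
\Bigl(\exp\frac{i|\gamma(t)-\gamma(s)|^2}{4(t-s)}-1\Bigr)
w(s)\overline{w(t)}\,dsdt.
\end{align*}
The Fourier multiplier of $P_0$ is
$$\int_0^\infty\zeta(h)e^{-i\lambda h}\frac{dh}h
=\max\{0,-\log|\lambda|\}+O(1).$$
Its unbounded part is real and nonnegative. Hence $\Re P_0\ge-C\|w\|^2$
and $|\Im P_0|\le C\|w\|^2$.

It remains to show that $|P_1|\lesssim B(w)+\|w\|^2$. By the definition
of $\zeta$,
$$P_1=\int_1^\infty\int_\R\Bigl(\iint\kappa_{t,r}(s,s')
\overline{w(t+rs)}\,w(t+rs')\,dsds'\Bigr)\frac{dtdr}r,$$
where
$$\kappa_{t,r}(s,s')=\chi(s,s')\Bigl(\exp
\frac{i|\gamma_{t,r}(s)-\gamma_{t,r}(s')|^2}{4(s-s')}-1\Bigr).$$
This is a smooth function of $s$, $s'$ and
$y=\gamma_{t,r}(s)-\gamma_{t,r}(s')$ which vanishes to second order at
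$y=0$, and $|y|\le L$. Since $N$ dominates the square of the $H^{1/4}$
seminorm on $[0,1]$, we have
$$\|\kappa_{t,r}\|_{L^1}+\|\kappa_{t,r}\|_{H^{1/4}(\R^2)}^2
\lesssim N(\gamma_{t,r})\lesssim1.$$
Now substitute $w(t+rs)=w_r(t)+\la s\ra^2w^\sharp_{t,r}(s)$, and note
that $\|\bar g\otimes g\|_{H^{-1/4}(\R^2)}\le\|g\|_{H^{-1/8}}^2$. The
inner integral is bounded by a constant times
$$|w_r(t)|^2N(\gamma_{t,r})
+|w_r(t)|N(\gamma_{t,r})^{1/2}\|w^\sharp_{t,r}\|_{H^{-1/8}}
+\|w^\sharp_{t,r}\|_{H^{-1/8}}^2.$$
The required bound follows from \eqref{eq:square} and \eqref{eq:ND}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:static}]
As in \cite{Mi}, we use Plancherel's theorem to reduce the estimate to a
resolvent bound. Let $H=-\Delta+W$, $R_0(z)=(-\Delta-z)^{-1}$ and
$g=\one_{[0,T]}(1+A_0)\phi$. By Duhamel's formula,
$$\phi(t)=g(t)-i\int_0^tve^{-i(t-s)H}vg(s)ds\quad\text{for $0\le t\le T$}.$$
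Taking the Laplace transform of the right side, we see that it suffices
to bound
$$1-v(H-z)^{-1}v=(1+vR_0(z)v)^{-1}$$
uniformly for $\Im z>0$. The operator $H$ is nonnegative and has no
positive eigenvalues \cite{Ka1}. By the limiting absorption principle
and the high energy estimate \cite{Ag},
$\la x\ra^{-1}(H-z)^{-1}\la x\ra^{-1}$ is uniformly bounded for
$\Im z>0$ and $|z|\ge c$, for each $c>0$.

For small $z$, recall that $R_0(z)$ has the kernel
$(2\pi)^{-1}\mathsf K_0(\sqrt{-z}\,|x-y|)$, where the Macdonald function
satisfies $|\Re\mathsf K_0(\rho)-\mathsf K_0(|\rho|)|\lesssim|\rho|^\delta$
for $\Re\rho>0$. Since $\la x\ra^\delta v\in L^2$,
$$\Re\bigl(vR_0(z)v\bigr)\ge vR_0(-|z|)v-C|z|^{\delta/2}\ge-\tfrac12$$
when $|z|$ is small. Hence the inverse has norm at most $2$ there.
\end{proof}

\section{Nonradiating paths}\label{sec:5}
In this section we prove Proposition \ref{prop:rigid}. We identify
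$\R^2$ with $\C$ and write $z(t)$ for $\gamma(t)$, so that
$|z(t)|\le L|t|^{1/2}$. By \eqref{eq:decay} and density,
\eqref{eq:nonrad} holds for all $f\in\mathcal S_0$. We will show that
the Poisson extension $Z(\tau)$ of $z$ to the upper half plane is both
holomorphic and antiholomorphic. To this end we exhibit
$\Re(pZ(\tau))$ as the growth indicator of a holomorphic function of
$(\tau,p)$. See \cite{LG} for this classical notion.

For $p\in\C\setminus\{0\}$, define
$$\Gamma_p(t)=t+\frac{i\overline{z(t)}}{4p},\qquad
\Lambda_p(g)=\int_\R e^{pz(t)}g(\Gamma_p(t))\,dt.$$
Let
$$\Sigma_\kappa=\{s\in\C:|\Im s|\le\kappa(1+|\Re s|)\},\qquad
\Omega=\Sigma_{1/4}\cup\{\Im s\ge0\}.$$
If $|p|>p_0:=4L$, then $|\Gamma_p(t)-t|\le|t|^{1/2}/16$, and the segment
from $t$ to $\Gamma_p(t)$ lies in $\Sigma_{1/8}$. Let $\mathcal H$ be
the class of functions that are holomorphic near $\Omega$ and are
$O(e^{-c|s|^{2/3}})$ on $\Omega$ for some $c>0$. The function
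$h_0(s)=(1-is)^{2/3}$ satisfies $\Re h_0\gtrsim\la s\ra^{2/3}$ and
$|h_0'|\lesssim1$ on $\Omega$. In particular
$E=e^{-h_0}\in\mathcal H$.

\begin{lemma}\label{lem:annih}
If $g\in\mathcal H$ and $|p|>p_0$, then $\Lambda_p(g)=0$.
\end{lemma}
\begin{proof}
Shifting the contour in the Fourier transform of $g$, we find that
$$g(s)=\int_0^\infty\varphi(\lambda)e^{i\lambda s}d\lambda
\quad\text{for $\Im s\ge-1/8$},$$
where $\varphi\in C^\infty(\R)$ vanishes for $\lambda\le0$, and
$\varphi$ and all its derivatives are $O(e^{-\lambda/4})$. The function
$p\mapsto\Lambda_p(g)$ is holomorphic for $|p|>p_0$. Its $m$-th Laurent
coefficient is the integral over $t$ of the $m$-th Laurent coefficient
of $e^{pz(t)}g(\Gamma_p(t))$. For each fixed $t$, we compute the latter
on a circle so large that $\Im\Gamma_p(t)\ge-1/8$. The generating
function of the Bessel functions gives
$$e^{pz-\lambda\bar z/4p}=\sum_{m\in\Z}
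\Bigl(\frac{2p}{\sqrt\lambda}\Bigr)^mJ_m(\sqrt\lambda|z|)e^{im\arg z}.$$
So the $m$-th coefficient of $\Lambda_p(g)$ is $\int u_m(t,z(t))dt$,
where
$$u_m(t,z)=\int_0^\infty\varphi(\lambda)
\Bigl(\frac2{\sqrt\lambda}\Bigr)^me^{i\lambda t}
J_m(\sqrt\lambda|z|)e^{im\arg z}d\lambda.$$
Now $\overline{u_m}=e^{it\Delta}f_m$, where $\hat f_m$ is a constant
multiple of $\overline{\varphi(|\xi|^2)}|\xi|^{-m}e^{-im\arg\xi}$. Since
$\varphi$ vanishes to infinite order at $0$, we have
$f_m\in\mathcal S_0$. Every coefficient therefore vanishes by
\eqref{eq:nonrad}.
\end{proof}

For $\tau\notin\Sigma_{1/8}$ and $|p|>p_0$, define the holomorphic
function
$$\Phi(\tau,p)=\Lambda_p\Bigl(\frac{E(s)}{s-\tau}\Bigr).$$
Let $\mathbb D=\{|\tau-2i|<1\}$. Its closure lies above $\Sigma_{1/8}$.

\begin{lemma}\label{lem:nonzero}
$\Phi$ does not vanish identically on $\mathbb D\times\{|p|>p_0\}$.
\end{lemma}
\begin{proof}
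By Lemma \ref{lem:annih}, $\Phi=0$ for $\tau\notin\Omega$. If the
assertion were false, then by analytic continuation $\Phi$ would vanish
on both sides of $\Sigma_{1/8}$. Let $g$ be entire and
$O(e^{-c|s|^2})$ on $\Sigma_{1/4}$. Representing $g/E$ by Cauchy's
formula on $\pd\Sigma_{1/4}$, we obtain $\Lambda_p(g)=0$ for $|p|>p_0$.
For such $g$, the function $\Lambda_p(g)$ is holomorphic in all of
$\C\setminus\{0\}$. Hence
\begin{equation}\label{eq:gauss}
\Lambda_p(g)=0\quad\text{for every $p\ne0$}.
\end{equation}

The entire function $\Xi(s)=\pi^{-1/2}\int_{-\infty}^se^{-y^2}dy$
satisfies $|\Xi(s)-\one_{\Re s>0}|\le e^{-\Re s^2}$. For $j=0,1$, the
function
$$c_j(p)=\int_\R e^{p(z(t)-z(j))}
\bigl(\Xi(\Gamma_p(t))-\one_{t>j}\bigr)dt$$
is holomorphic for $p\ne0$. For each fixed $p$, \eqref{eq:gauss} allows
us to replace $\Xi(s)$ in this integral by
$\Xi(|p|^2(s-\Gamma_p(j)))$. With $t=j+|p|^{-2}y$, (H1) gives
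$$|p(z(t)-z(j))|\le L|y|^{1/2},\qquad
\bigl||p|^2(\Gamma_p(t)-\Gamma_p(j))-y\bigr|\le L|y|^{1/2}.$$
The new integrand is thus $O(e^{-y^2/2})$ uniformly in $p$, and
$|c_j(p)|\lesssim|p|^{-2}$. By Liouville's theorem,
$c_j(p)=a_jp^{-2}$ with constants $a_j$. The definition of $c_j$ now
gives
$$a_1e^{pz(1)}-a_0=p^2\int_0^1e^{pz(t)}dt.$$
Comparing the coefficients of $p$ and of $p^2$, we get $a_1z(1)=0$ and
$a_1z(1)^2=2$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:growth}
For $\tau\in\mathbb D$ and $|p|>p_0$, we have
$|\Phi(\tau,p)|\le Ce^{C|p|}$. For $\tau\in\mathbb D$ and $|\omega|=1$,
$$\limsup_{\rho\to\infty}\rho^{-1}\log|\Phi(\tau,\rho\omega)|
\le\Re(\omega Z(\tau)).$$
\end{lemma}
\begin{proof}
Let $h$ be holomorphic near $\Omega$. Suppose that $\Re h$ is bounded
below and $h'$ is bounded on $\Omega$, and that
\begin{equation}\label{eq:major}
\Re h(t)\ge\Re(\omega z(t))\quad\text{for $t\in\R$}.
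\end{equation}
Let $p=\rho\omega$ with $\rho>p_0$. The function
$E(s)(e^{-\rho h(s)}-e^{-\rho h(\tau)})/(s-\tau)$ belongs to
$\mathcal H$. By Lemma \ref{lem:annih},
$$e^{-\rho h(\tau)}\Phi(\tau,p)
=\Lambda_p\Bigl(\frac{E(s)e^{-\rho h(s)}}{s-\tau}\Bigr).$$
Since $\rho|h(\Gamma_p(t))-h(t)|\le L|t|^{1/2}\sup|h'|$, it follows from
\eqref{eq:major} that the integrand on the right is
$O(e^{C_h|t|^{1/2}-c|t|^{2/3}})$, uniformly in $\rho$. Hence
\begin{equation}\label{eq:Phi}
|\Phi(\tau,\rho\omega)|\le C_he^{\rho\Re h(\tau)}.
\end{equation}
A large multiple of $h_0$ satisfies \eqref{eq:major} for all $\omega$,
which proves the first assertion.

For the second, let $\eta>0$ and
$$b_n(t)=\max\{\Re(\omega z(t))-\eta\Re h_0(t),\,-n\}.$$
This function is continuous, and constant for large $|t|$. By monotone
convergence, its Poisson integral at $\tau$ is at most
$\Re(\omega Z(\tau))+\eta$ for large $n$. By the Weierstrass theorem on
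the circle, there is a polynomial $P$ in $(s-i)/(s+i)$ such that
$b_n\le\Re P\le b_n+\eta$ on $\R$. Then $h=\eta h_0+P$ has all the
properties required above, and
$$\Re h(\tau)\le\Re(\omega Z(\tau))+2\eta+\eta\Re h_0(\tau).$$
We insert this in \eqref{eq:Phi}, and let $\rho\to\infty$ and then
$\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
On $\mathcal U=\mathbb D\times\{1<|p|<2\}$, consider for large $\rho$
the functions
$$\Psi_\rho(\tau,p)=\rho^{-1}\log|\Phi(\tau,\rho p)|,\qquad
\Psi(\tau,p)=\Re(pZ(\tau)).$$
The $\Psi_\rho$ are plurisubharmonic. By Lemma \ref{lem:growth} and
dominated convergence, the positive part of $\Psi_\rho-\Psi$ tends to
$0$ in $L^1(\mathcal U)$. By Lemma \ref{lem:nonzero}, $\log|\Phi|$ is
locally integrable near $\overline{\mathbb D}\times\{|p|>p_0\}$. Hence
$$\int_{\mathbb D}\int_0^{2\pi}\log|\Phi(\tau,\rho e^{i\alpha})|\,
d\alpha\,dA(\tau)$$
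is a finite convex function of $\log\rho$, and so it is at least
$-C\log\rho$ for large $\rho$. It follows that
$$\liminf_{\rho\to\infty}\int_{\mathcal U}\Psi_\rho\ge0
=\int_{\mathcal U}\Psi.$$
Therefore $\Psi_\rho\to\Psi$ in $L^1(\mathcal U)$, and the complex
Hessian of the smooth function $\Psi$ is positive semidefinite. Its
diagonal entry $\pd_p\pd_{\bar p}\Psi$ vanishes, and so does the
off-diagonal entry
$\pd_p\pd_{\bar\tau}\Psi=\frac12\pd_{\bar\tau}Z$. Thus $Z$ is
holomorphic in $\mathbb D$.

The reflected path $\overline{z(t)}$ also satisfies \eqref{eq:nonrad},
so $\bar Z$ is holomorphic in $\mathbb D$ as well. Hence the harmonic
function $Z$ is constant, and $z(t)=z(0)=0$ for all $t$.
\end{proof}

\end{document}
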